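# Cliques versus cycles: girth, and the exact threshold of the Constructor–Blocker game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $C_\ell$-free graph with $t$ triangles has a subgraph of girth greater than $\ell$ with $\Omega_\ell(t)$ edges. This closes the gap between the known bounds on the number of triangles in $C_\ell$-free graphs. More generally, for all $3\le r<\ell$ we identify the order of $\operatorname{ex}(n,K_r,C_\ell)$ with that of a classical girth problem. We then determine exactly when Constructor can build a $K_r$ against Blocker without creating a $C_\ell$: on a large board she can do so if and only if $\ell\ge 2r-2$. For $\ell\ge\max\{5,4r-9\}$, her score has the same order as the maximum number of edges in a graph of girth greater than $\ell$.

## 1. Introduction

Let $\operatorname{ex}(n,H,F)$ be the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices. In the Constructor–Blocker game of Patkós, Stojaković and Vizer [13], two players alternately claim free edges of $K_n$. Constructor starts and must keep her graph $F$-free, and the game ends when she has no legal move. She maximizes the number of copies of $H$ in her graph, and Blocker minimizes it. The score under optimal play is $g(n,H,F)\le \operatorname{ex}(n,H,F)$.

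A hypergraph has *girth greater than $\ell$* if its incidence graph has no cycle of length at most $2\ell$. Let $h_r(n,\ell)$ be the maximum number of edges in an $n$-vertex $r$-uniform hypergraph of girth greater than $\ell$, and write $h=h_2$. Passing to a bipartite subgraph shows that $h(n,2k)$, $h(n,2k+1)$ and $\operatorname{ex}(n,\{C_4,C_6,\dots,C_{2k}\})$ have the same order. Implicit constants may depend on $r$ and $\ell$, and $P_m$ is the path on $m$ vertices.

### Previous results

Bollobás and Győri [5] proved that $\operatorname{ex}(n,K_3,C_5)=\Theta(n^{3/2})$. For $\ell\in\{2k,2k+1\}$, the best general bounds were

$$\Omega\big(h(n,\ell)\big)\le \operatorname{ex}(n,K_3,C_\ell)\le O\big(\operatorname{ex}(n,C_{2k})\big).\tag{1}$$

For odd $\ell$ they are due to Győri and Li [11], Alon and Shikhelman [1], and Füredi and Özkahya [8]. For even $\ell$ they are due to Gishboliner and Shapira [10], who also found the order of $\operatorname{ex}(n,C_t,C_\ell)$ for every $t\ge4$. The triangle was the one remaining case.

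The two sides of (1) are known to agree only for $k\in\{2,3,5\}$. Whether they always agree is an open case of the Erdős–Simonovits compactness problem. Conlon, Mulrenin and Pohoata [7] recently showed that the natural approach fails: a $C_{10}$-free graph need not have a $C_8$-free subgraph with a constant fraction of its edges.

The bounds (1) were proved for $g(n,K_3,C_\ell)$ by Balogh, Chen and English [2] for odd $\ell$, and by Wang and Yan [15] for even $\ell$. Wang and Yan also proved that $g(n,K_{2k-1},C_{2k})=0$ for $k\ge3$. They asked for the order of $g(n,K_r,C_{2k})$ when $k\ge4$ and $3\le r\le 2k-2$.

### New results

Our first theorem shows that the lower bound in (1) is always the truth, and it treats all cliques.

**Theorem 1.** Let $3\le r<\ell$. Every $C_\ell$-free graph with $t$ copies of $K_r$ has a subgraph of girth greater than $\ell$ with $\Omega(t)$ edges. Moreover,

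$$\operatorname{ex}(n,K_r,C_\ell)=\begin{cases}\Theta\big(h(n,\ell)\big)&\text{if }\ell\ge 2r-1,\\ \Theta\big(h_r(n,\ell)\big)&\text{if }\ell\le 2r-2.\end{cases}$$

By [7], the first assertion is false for $r=2$, even for bipartite graphs.

Our second theorem is a strategy for Blocker. It works even when Constructor is unrestricted.

**Theorem 2.** For all $r\ge3$ and $n$, Blocker has a strategy on $K_n$ such that, whenever Constructor's graph contains $K_r$, it also contains $P_{2r-2}$ and cycles of all lengths $3,4,\dots,2r-3$.

Both conclusions are best possible, as the next theorem shows.

**Theorem 3.** Let $r,\ell\ge3$ and $R=2\cdot6^{r-2}$.

- **(a)** If $\ell\le 2r-3$, then $g(n,K_r,C_\ell)=0$.
- **(b)** If $\ell\ge\max\{5,4r-9\}$, then $g(n,K_r,C_\ell)=\Theta(h(n,\ell))=\Theta(\operatorname{ex}(n,K_r,C_\ell))$.
- **(c)** If $\ell\ge 2r-2$, then $\Omega(h_R(n,\ell))\le g(n,K_r,C_\ell)\le O(h(n,\ell))$. In particular, the score is superlinear. For $\ell=2r-2$, the upper bound improves to $O(h_r(n,\ell))$.
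- **(d)** For fixed $m\ge2$, the score $g(n,K_r,P_m)$ is $0$ if $m\le2r-2$, and is $\Theta(n)$ otherwise.

For the problem of Wang and Yan, this means that $g(n,K_r,C_{2k})$ vanishes for large $n$ exactly when $r\ge k+2$, and has order $h(n,2k)$ when $r\le k/2+2$. Together with the case $\ell=4$ from [15], we obtain

$$g(n,K_3,C_\ell)=\Theta\big(\operatorname{ex}(n,K_3,C_\ell)\big)=\Theta\big(h(n,\ell)\big)\qquad\text{for every }\ell\ge4.$$

So finding the order of either triangle function is equivalent to the classical girth problem. The solved cases of that problem give, for example, $g(n,K_4,C_7)=\Theta(n^{4/3})$ and $g(n,K_4,C_{10})=\Theta(n^{6/5})$. The threshold in (d) was known for $r=3$ [4, 13].

### What remains open

For $2r-2\le\ell\le4r-10$ we do not determine the order of the score. The hypergraph girth conjecture (see [14]) asserts that $h_R(n,\ell)=n^{1+1/\lfloor\ell/2\rfloor-o(1)}$ for every $R$. By (c), it would give the exponent throughout this range. Conversely, proving $g(n,K_{k+1},C_{2k})=n^{1+1/k-o(1)}$ for some $k\ge3$ would settle an open case of that conjecture.

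## 2. Preliminaries

We use two standard facts.

- **(F1)** $h_r(n,\ell)=\Omega(n^{1+1/(\ell-1)})$, by the probabilistic deletion method.
- **(F2)** For fixed $w$, there is a bipartite graph of girth greater than $\ell$ with $\lfloor n/w\rfloor$ vertices and $\Omega(h(n,\ell))$ edges. To see this, take a random vertex subset of an extremal graph and then a maximum cut.

**Lemma 4.**

(i) Let $\Gamma$ be a bipartite graph with parts $X,Y$ and girth greater than $\ell$. Let $W_x$, $x\in X$, be disjoint sets that avoid $Y$. Let $G_x$ be a graph on $W_x\cup N_\Gamma(x)$ with no edge inside $Y$. Then every cycle of length at most $\ell$ in $\bigcup_xG_x$ lies in one $G_x$.

(ii) Place a graph inside each edge of a hypergraph of girth greater than $\ell$. Then every cycle of length at most $\ell$ in the union lies inside one hyperedge.

*Proof.* (i) Otherwise the cycle has consecutive edges in $G_x$ and $G_{x'}$, with $x\ne x'$, meeting at some $y\in Y$. Contract each set $W_z$ to $z$. The rest of the cycle becomes an $x'$–$x$ walk in $\Gamma-y$ of length at most $\ell-2$. So $\Gamma$ has a cycle of length at most $\ell$, a contradiction.

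(ii) Otherwise two consecutive edges, meeting at $y$, lie in different hyperedges. The rest of the cycle gives a walk between these hyperedges in the incidence graph. It avoids $y$ and has length at most $2\ell-2$, again a contradiction. ∎

## 3. Proof of Theorem 1

A *necklace* of length $m\ge3$ is a cyclic sequence of sets $T_1,\dots,T_m$ such that non-consecutive sets are disjoint, and the *ports* $U_i=T_i\cap T_{i+1}$ are nonempty and pairwise disjoint. It is *short* if $m\le\ell$.

The sampling step in the next proof follows the blocking-set argument of Bodwin and Patel [3].

**Lemma 5.** Let $r\ge3$, and let $\mathcal F$ be a family of $r$-cliques in a $C_\ell$-free graph $G$. Then some subfamily of size $\Omega(|\mathcal F|)$ contains no short necklace.

*Proof.* A *flag* is a pair $(T,\{U,V\})$, where $T\in\mathcal F$ and $U,V$ are disjoint nonempty subsets of $T$. Each $T$ has at most $3^r$ flags. The flags of a necklace are the pairs $(T_i,\{U_{i-1},U_i\})$. Put $M=(r+1)\ell$.

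Initially all flags are active. Call a necklace active if all its flags are active. Repeat the following step for as long as possible. Find an active flag $f=(T,\{U,V\})$ and a set $Z_f$ of at most $M$ vertices outside $T$ that meets every active short necklace having the flag $f$. Then deactivate $f$.

**Claim.** All flags are eventually deactivated.

Suppose that the process stops with some flags active. Then the following holds.

> $(*)$ For every active flag $f=(T,\{U,V\})$ and every set $Z$ of at most $M$ vertices, some active short necklace has the flag $f$ and avoids $Z\setminus T$.

Let $T_1,\dots,T_m$ be a longest active short necklace. Apply $(*)$ to its flag at $T_1$, with $Z=\bigcup_i T_i$. We obtain an active short necklace $T_1,T_2',\dots,T'_{m'}$ whose union meets $Z$ only in $T_1$. Orient it so that $T_1\cap T_2'=U_1$ and $T_1\cap T'_{m'}=U_m$.

For $i,j\ge2$, the only nonempty intersections $T_i\cap T_j'$ are $T_2\cap T_2'=U_1$ and $T_m\cap T'_{m'}=U_m$. Hence

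$$T_2,\dots,T_m,T'_{m'},\dots,T_2'$$

is a necklace. Each of its members keeps its flag, so it is active. Its length is $m+m'-2>m$, so it is not short. Since $m'\le m$, we get $m\le\ell<2m$.

For each port with $|U_i|\ge2$ in turn, apply $(*)$ to the flag at $T_i$. This gives a clique $T'$ with $T'\cap T_i=U_i$, and hence a vertex $z_i\in T'\setminus T_i$ adjacent to all of $U_i$. By including $\bigcup_j T_j$ and the earlier vertices $z_j$ in $Z$, we make the $z_i$ distinct and keep them outside the necklace.

Choose $u_i\in U_i$ for every $i$. Then $u_1\dots u_m$ is a cycle of $G$, and we may lengthen it independently in the following ways.

- If $|U_i|\ge2$, replace $u_i$ by $u_iu_i'$ or by $u_iz_iu_i'$, where $u_i'\in U_i\setminus\{u_i\}$.
- If both ports of $T_i$ are singletons, insert a third vertex of $T_i$ between $u_{i-1}$ and $u_i$.

If $a$ ports have size at least two, then at least $m-2a$ cliques have two singleton ports. So $G$ has cycles of all lengths from $m$ to $2m$, including $\ell$. This contradiction proves the claim.

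Now form a random set $S$ by including each vertex independently with probability $1/2$. Keep $T\in\mathcal F$ if $T\subseteq S$ and $Z_f\cap S=\emptyset$ for every flag $f$ of $T$. Each $T$ is kept with probability at least $2^{-r-3^rM}$.

Suppose that the kept cliques contain a short necklace, and let $f$ be the first of its flags to be deactivated. The necklace was active just before that step, so it meets $Z_f$. But it lies in $S$, and $Z_f\cap S=\emptyset$. So there is no such necklace, and the lemma follows by averaging. ∎

### Extracting a graph of large girth

Let $G$ be $C_\ell$-free, with $t$ copies of $K_r$. No neighbourhood $N(v)$ contains $P_{\ell-1}$. We can therefore order each $N(v)$ so that every vertex has fewer than $\ell$ later neighbours in $N(v)$.

A copy of $K_{r-1}$ in $N(v)$ consists of its first two vertices, which form a triangle with $v$, and $r-3$ further later neighbours of its first vertex. Summing over $v$ shows that $G$ has at least $t/\ell^{r-3}$ triangles.

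Say that a triangle $vab$ *marks* the edge $va$ if $a$ precedes $b$ in $N(v)$. Each edge is marked by at most $2\ell$ triangles. Each triangle marks an edge at each of its vertices, so it marks at least two edges. Choose two of them, and call their common vertex the *tip* of the triangle.

Partition $V(G)$ at random into $X,Y,Z$, and keep the triangles with their tip in $Y$ and one vertex in each of $X$ and $Z$. Some partition keeps at least a $2/27$ fraction. An edge meeting $Y$ is marked by every kept triangle containing it, so it lies in at most $2\ell$ of them. We can therefore greedily select $\Omega(t)$ kept triangles such that any two with the same tip meet only in that tip. By Lemma 5, we may also assume that they contain no short necklace.

Let $\Gamma$ consist of the $X$–$Y$ edges of these triangles. These edges are distinct, so $e(\Gamma)=\Omega(t)$.

Suppose that $\Gamma$ has a cycle of length at most $\ell$. Let $\mathcal S$ be the corresponding family of triangles, and let $y\in Y$ lie on the cycle. Exactly two members $T,T'$ of $\mathcal S$ contain $y$, and $T\cap T'=\{y\}$. In the intersection graph of $\mathcal S$, the edge $TT'$ lies on a cycle, and a shortest such cycle is induced. If its length is at least four, it is a necklace. If its length is three, its third triangle avoids $y$, so its three triangles have no common vertex and again form a necklace. Either way we have a short necklace, a contradiction.

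This proves the first assertion of Theorem 1, and with it the bound $\operatorname{ex}(n,K_r,C_\ell)=O(h(n,\ell))$.

### The upper bound for $\ell\le2r-2$

Suppose that $r$ copies of $K_r$ form a sunflower with a kernel of size $j$, where $2\le j\le r-1$. Arrange the kernel cyclically, and insert vertices from a different petal into each gap. This gives cycles of all lengths from $r$ to $j(r-j+1)\ge2r-2$, including $\ell$.

So $G$ has no such sunflower. By the Erdős–Rado sunflower lemma, each edge lies in $O(1)$ copies of $K_r$. Hence $\Omega(t)$ copies are pairwise edge-disjoint, and by Lemma 5 we may assume that they contain no short necklace.

Consider a shortest cycle in their incidence graph, if there is one. It passes through at least three cliques, and consecutive cliques meet in exactly one vertex. Non-consecutive cliques are disjoint, since a common vertex would give a shorter cycle. So these cliques form a necklace, which cannot be short. The hypergraph therefore has girth greater than $\ell$, and $t=O(h_r(n,\ell))$.

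### The lower bounds

Replace each edge of an $r$-uniform hypergraph of girth greater than $\ell$ by a clique. Since $r<\ell$, Lemma 4(ii) gives $\operatorname{ex}(n,K_r,C_\ell)\ge h_r(n,\ell)$.

For $\ell\ge2r-1$ we use vertex duplication, as in [5, 11]. Take $\Gamma$ from (F2) with $w=r$, and let $X$ be one of its parts. Replace each $x\in X$ by an $(r-1)$-clique $W_x$ completely joined to $N_\Gamma(x)$. Each resulting graph $G_x$ has a vertex cover of size $r-1$, so its cycles have length at most $2r-2$. By Lemma 4(i), the union is $C_\ell$-free, and it has $e(\Gamma)$ copies of $K_r$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Fix $r\ge3$. In this section Constructor is unrestricted, and $G$ denotes her current graph.

A vertex set $A$ is *safe* if Blocker, moving second in the game on the free edges inside $A$, can ensure that Constructor owns no $K_r$ inside $A$. Extra moves never hurt Blocker. So subsets of safe sets are safe, and a safe set can become unsafe only when Constructor claims an edge inside it.

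For $r\le|A|\le2r-3$, put

$$\kappa(A)=2r-2-|A|\in\{1,\dots,r-2\}.$$

- A set $B$ with $|B|\ge r$ is *$\kappa$-robust* if $G[B]$ is connected and, for every $Z\subseteq B$ with $1\le|Z|<\kappa$, the graph $G[B\setminus Z]$ is connected and has diameter at most $r-1$.
- A set $A$ with $r\le|A|\le2r-3$ is *closed* if it contains every $\kappa(A)$-robust set that meets it in at least two vertices.

Robustness is preserved when $G$ gains edges. Hence a set that is closed now was closed at all earlier times.

We show that Blocker can keep all closed sets safe, and that a $K_r$ lying in no closed set forces the required cycles. The trade-off between $|A|$ and $\kappa(A)$ is suggested by Kopylov's argument on long cycles [12].

### 4.1 Minimal unsafe sets are robust

**Lemma 6.** Let $X,Y$ be disjoint sets with $1\le|X|<|Y|$ and $|X|+|Y|=2b+3$. Suppose that either $G$ has no $X$–$Y$ edges, or all of them meet one vertex $z\in Y$ that has at least two non-neighbours in $X$. Then Blocker, moving second and using only $X$–$Y$ edges, can ensure that every Constructor clique meeting $X$ has at most $b+2$ vertices in $X\cup Y$.

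*Proof.* Partition $X$ and $Y$ into *cells*, with $b+1$ pairs and one singleton in total. Suppose that $X$ has $p$ cells. Then $Y$ has at least $p$ cells. Choose a sequence $D_1,\dots,D_{2p}$ of distinct cells that alternates between the two sides and ends with the singleton. It uses every cell of $X$.

Exactly one end of the sequence is a cell of $Y$. If $z$ is present, choose the cells so that this end contains $z$ and the cell next to it consists of non-neighbours of $z$.

Pair up edges as follows.

- If $i<2p$, $D_i=\{u,u'\}$ and $w\in D_{i+1}$, pair $wu$ with $wu'$.
- If $\{u,u'\}$ is a cell of $Y$ outside the sequence and $w\in X$, pair $wu$ with $wu'$.

These pairs are disjoint and contain no Constructor edge. So Blocker can prevent her from owning both edges of any pair.

Let $S$ be a Constructor clique meeting $X$. It contains no whole cell outside the sequence. If it contains $D_i$ with $i<2p$, then it misses $D_{i+1}$. So $S$ misses at least as many cells as it meets twice, and $|S\cap(X\cup Y)|$ is at most the number of cells, which is $b+2$. ∎

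**Lemma 7.** Every inclusion-minimal unsafe set $B$ with $|B|\le2r-3$ is $\kappa(B)$-robust.

*Proof.* Clearly $|B|\ge r$. Write $|B|=r+b$ and $\kappa=\kappa(B)=r-2-b$.

First, $B$ contains no sets $X,Y$ as in Lemma 6. If it did, Blocker could combine that pairing with his strategy on the safe set $B\setminus X$, since the two use disjoint sets of edges. A Constructor $K_r$ in $B$ would have to meet $X$. It would then omit at least $b+1$ vertices of $X\cup Y$, which is impossible. So $B$ would be safe.

Let $Z\subseteq B$ with $|Z|<\kappa$. Then $|B\setminus Z|\ge2b+3$. If $G[B\setminus Z]$ were disconnected, we could choose nonempty disjoint sets $X,Y$ of total size $2b+3$ with no edges between them. So it is connected.

Now suppose that $Z\ne\emptyset$ and that $G[B\setminus Z]$ has diameter at least $r$. Then $\kappa\ge2$, so $|B\setminus Z|\le2r-5$. Some breadth-first search in $G[B\setminus Z]$ has at least $r+1$ layers. At least $2(r+1)-(2r-5)=7$ of them are singletons. Let $\{z\}$ be the fourth singleton layer, and let $X_0$ and $Y_0$ be the unions of the earlier and the later layers.

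There are no edges between $X_0$ and $Y_0$, and each of them contains two non-neighbours of $z$. Their total size is at least $2b+2$. It cannot be larger, as we would again find sets $X,Y$ of total size $2b+3$ with no edges between them. Let $X$ be the smaller of $X_0,Y_0$, breaking ties arbitrarily, and let $Y$ be the other together with $z$. These sets satisfy the hypothesis of Lemma 6, a contradiction. ∎

### 4.2 The strategy

**Lemma 8.** Blocker can ensure that all closed sets are safe before each move of Constructor. Consequently, at no time does a closed set contain a Constructor $K_r$.

*Proof.* Initially there are no robust sets, so by Lemma 7 all sets of size at most $2r-3$ are safe.

Suppose that Constructor has just claimed $uv$. If some closed set contains $u$ and $v$, let $A$ be a largest one. It was closed, and hence safe, before her move. Blocker replies so that $A$ is safe again. If there is no such $A$, or if $A$ has no free edge left, he plays arbitrarily.

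Suppose that a closed set $A'$ is unsafe after this reply, and let $B\subseteq A'$ be a minimal unsafe set. Before this round $A'$ was closed and safe, so $B$ was safe. Hence $u,v\in B$. It follows that $A$ exists and $|B|\le|A'|\le|A|$.

By Lemma 7, $B$ is $\kappa(B)$-robust, and so it is $\kappa(A)$-robust. Since $A$ is closed, $B\subseteq A$. This contradicts the safety of $A$.

Finally, a closed set was safe before Constructor's latest move, so it cannot contain a $K_r$ after that move. ∎

### 4.3 Cliques that lie in no closed set

Theorem 2 follows from Lemma 8 and the next lemma, which is purely about graphs.

**Lemma 9.** If an $r$-clique $K$ of $G$ lies in no closed set, then $G$ contains $P_{2r-2}$ and $C_\ell$ for every $3\le\ell\le2r-3$.

*Proof.* Cycles of length at most $r$ lie in $K$, so fix $r<\ell\le2r-3$.

We use the closure method of Bondy and Chvátal [6]. Call a set $A$ *full* if $G[A]$ can be made complete by repeatedly joining two non-adjacent vertices whose degrees in the current graph on $A$ sum to at least $2r-3$. Let $A\supseteq K$ be a largest full set with $|A|<\ell$. Put $\kappa=\kappa(A)$ and $j=\ell-|A|$, so that $1\le j\le\kappa-1$.

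Since $A$ is not closed, there is a $\kappa$-robust set $B$ with $|A\cap B|\ge2$ and $X:=B\setminus A\ne\emptyset$.

**Step 1: $|X|\ge j$.** The graph $G[B]$ is $\kappa$-connected, so it has minimum degree at least $\kappa$. In $G[A\cup X]$, first complete $A$. We can then join every vertex of $X$ to every vertex of $A$, because $\kappa+|A|-1=2r-3$. Now all degrees are at least $r$, so we can complete the graph. Thus $A\cup X$ is full, and the choice of $A$ gives $|A\cup X|\ge\ell$.

**Step 2: a long cycle when $A$ is made complete.** Let $G^*$ be $G[A\cup X]$ with all edges inside $A$ added. We find a cycle $D$ in $G^*$ that contains all of $A$ and between $j$ and $j+r-2$ vertices of $X$, with these vertices forming at most $j$ segments of $D$.

Start with a cycle on $A$. Suppose that the current cycle $D$ has $s<j$ vertices in $X$. Orient $D$, and write $a^+$ for the successor of $a$. Put

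$$Z=\{a\in B\cap V(D):a^+\in X\},\qquad Q=(B\cap V(D))\setminus Z.$$

Then $|Z|\le s\le\kappa-2$ and $|Q|\ge2$. Also $B\setminus V(D)\ne\emptyset$ by Step 1.

Since $G[B\setminus Z]$ is connected, it has an edge $ax$ with $a\in Q$ and $x\notin V(D)$. By robustness, a shortest path from $x$ to $Q\setminus\{a\}$ in $G[B\setminus(Z\cup\{a\})]$ has length at most $r-1$. Let $c$ be its last vertex. All its other vertices lie in $X\setminus V(D)$.

Delete $aa^+$ and $cc^+$ from $D$. Then add the path $ax\dots c$ and the edge $a^+c^+$, which is present because $a^+,c^+\in A$. The result is a cycle, also when $a$ and $c$ are consecutive. It gains between $1$ and $r-1$ vertices of $X$, and at most one segment. After at most $j$ such steps we have the required cycle.

**Step 3: a long cycle in $G$.** Replace each $X$-segment of $D$ by an edge joining its two neighbours in $A$. The new edges form a set $F$ with $|F|\le j<\kappa$, and $F$ lies on a Hamilton cycle of the complete graph on $A$. We claim that $G[A]\cup F$ has a Hamilton cycle containing $F$.

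Undo the steps that complete $G[A]$, one at a time. Consider a step from $H$ to $H+xy$, and a Hamilton cycle of $(H+xy)\cup F$ containing $F$. If this cycle is not in $H\cup F$, then it uses $xy\notin F$. Deleting $xy$ leaves a path $x=v_1,\dots,v_{|A|}=y$. The number of indices $i$ with $xv_{i+1},yv_i\in E(H)$ is at least

$$d_H(x)+d_H(y)-(|A|-1)\ge\kappa>|F|.$$

Choose such an index with $v_iv_{i+1}\notin F$. Then $v_1\dots v_iv_{|A|}\dots v_{i+1}v_1$ is a Hamilton cycle of $H\cup F$ containing $F$. This proves the claim.

Restoring the segments gives a cycle of $G$ through all of $K$, of length between $\ell$ and $\ell+r-2$.

**Step 4: the exact length.** Take a shortest cycle of $G$ that passes through all of $K$ and has length at least $\ell$. Its length is $\ell+e$, with $0\le e\le r-2$. We may assume that $e\ge1$.

Let $m\ge1$ be the number of its segments outside $K$. Each segment can be bypassed by an edge of $K$, so by minimality each has at least $e+1$ vertices. Hence

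$$m(e+1)\le\ell+e-r\le r-3+e.$$

We claim that $r-2m\ge e$. For $m=1$, this is the bound $e\le r-2$. For $m\ge2$, the last display gives

$$r-2m-e\ge(m-2)(e-1)+1>0.$$

So at least $e$ vertices of $K$ have both of their cycle neighbours in $K$. Skipping $e$ of them gives a $C_\ell$.

Finally, the component of $G$ containing $K$ has at least $2r-2$ vertices, since otherwise it would be closed. We have found a $C_{2r-3}$ in this component, so it contains $P_{2r-2}$. ∎

## 5. Proof of Theorem 3

Theorem 2 gives (a) and the zero case of (d). Theorem 1 gives the upper bounds in (b) and (c). The upper bound in (d) holds because $P_m$-free graphs have bounded degeneracy.

It remains to give strategies for Constructor. Once a strategy ends, she makes arbitrary legal moves, which cannot lower her score.

Call a vertex set *clean* if no edge inside it has been claimed. We use the standard nested-star strategy for the clique game (compare [9]).

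**Lemma 10.** Suppose that it is Constructor's turn and $U$ is a clean set of size $6^qL$. Within $6^qL$ rounds, playing inside $U$, she can obtain a $q$-clique $Q$ completely joined to an $L$-set that is clean at her next turn. Every edge she claims meets $Q$.

*Proof.* In a clean set of size $6a$, she claims $3a$ edges at one vertex. Blocker's $3a$ replies form a graph of average degree at most two on her $3a$ new neighbours. By Turán's theorem, these neighbours contain a clean set of size $a$. Repeat this $q$ times. ∎

### The lower bounds in (c) and (d)

In a clean set of size $R=2\cdot6^{r-2}$, Constructor applies Lemma 10 with $q=r-2$ and $L=2$. She then claims the edge in the final pair, completing a $K_r$. All her edges in this set except one meet $Q$. So her cycles there have at most $2r-3$ vertices, and her paths have at most $2r-2$ vertices.

For (c), she fixes an extremal $R$-uniform hypergraph of girth greater than $\ell$, and repeats this procedure in clean hyperedges for as long as possible. Each repetition takes $O(1)$ rounds, and each Blocker move spoils at most one hyperedge. So she builds $\Omega(h_R(n,\ell))$ copies of $K_r$, which is superlinear by (F1). All her moves are legal by Lemma 4(ii).

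For (d), she uses $\lfloor n/R\rfloor$ disjoint $R$-sets instead.

### The lower bound in (b)

Put

$$q=\max\{0,2r-7\},\qquad a=2r\cdot6^q,\qquad w=24a.$$

Then $\lceil q/2\rceil=r-3$ and $2(q+2)<\ell$. Take $\Gamma$ from (F2), with parts $X,Y$. On the board, reserve $Y$ and disjoint $w$-sets $W_x$ for $x\in X$. By (F1), $e(\Gamma)/n\to\infty$.

**Phase 1.** In a clean set $W_x$, Constructor first joins a vertex $v_x$ to a clean set of size $4a$. In an $a$-subset $U_{x,1}$ of that set, she builds a $q$-clique $Q_{x,1}$ completely joined to a set $I_{x,1}$ of size $2r$. While she does so, Blocker touches at most $2a$ of the other $3a$ vertices. She can therefore build $Q_{x,2}$ and $I_{x,2}$ in the same way in a second $a$-subset $U_{x,2}$, disjoint from the first. Processing $x$ like this takes at most $w$ rounds.

She always processes a vertex $x$ of largest degree in $\Gamma$ among those with $W_x$ clean. In the meantime Blocker spoils at most $w$ other clean sets, and these belong to vertices of no larger degree. So the processed vertices are incident with at least $e(\Gamma)/(w+1)$ edges of $\Gamma$. This phase lasts at most $n$ rounds.

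**Phase 2.** Call $xy\in E(\Gamma)$ *available* if $x$ was processed and no edge between $y$ and $W_x$ has been claimed. While there is an available edge $xy$, Constructor *prepares* it as follows.

She claims $yv_x$. After Blocker's reply, there is an index $i=i(x,y)\in\{1,2\}$ such that all edges from $y$ to $Q_{x,i}$ are free. She claims $r-3=\lceil q/2\rceil$ of them.

Let $P$ be the number of prepared edges. Each preparation takes $r-2$ rounds, and each Blocker move spoils at most one edge of $\Gamma$. Hence

$$(r-1)P+n\ge \frac{e(\Gamma)}{w+1}.$$

So $P=\Omega(h(n,\ell))$, and $P\ge n$ for large $n$. At this point Blocker owns at most $n+(r-2)P\le rP$ edges.

**Phase 3.** As in [15], Constructor has postponed the choice of the last vertex. For each processed $x$ and each $i\in\{1,2\}$, choose $u_{x,i}\in I_{x,i}$ uniformly at random. For a prepared edge $xy$, the *closing edge* $yu_{x,i(x,y)}$ completes a $K_r$. The closing edges are distinct, and Constructor owns none of them.

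Each Blocker edge is a closing edge with probability at most $1/(2r)$. So some choice leaves at least $P/2$ closing edges free. Constructor fixes such a choice and claims at least half of the free closing edges. She obtains at least $P/4$ copies of $K_r$.

**Legality.** Her graph is a union of graphs $G_x$ as in Lemma 4(i). Every cycle of $G_x$ lies in one of the two sets

$$\{v_x\}\cup U_{x,i}\cup\{y: xy\text{ is prepared and } i(x,y)=i\},\qquad i=1,2,$$

because $v_x$ separates them and all other vertices of $G_x$ have degree at most one. Her edges in the $i$th set are covered by the $q+2$ vertices of $Q_{x,i}\cup\{v_x,u_{x,i}\}$. So every cycle of $G_x$ has length at most $2(q+2)<\ell$. By Lemma 4(i), her graph is $C_\ell$-free throughout the game. ∎

## References

1. N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, *J. Combin. Theory Ser. B* 121 (2016), 146–172.
2. J. Balogh, C. Chen and S. English, On the Constructor–Blocker game, *J. Graph Theory* 108 (2025); arXiv:2401.00386.
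3. G. Bodwin and S. Patel, A trivial yet optimal solution to vertex fault tolerant spanners, *Proc. PODC* (2019).
4. C. Boisson, Y. Mogge, A. Parreau and T. Pierron, Creating triangles in Constructor–Blocker games, arXiv:2510.05811.
5. B. Bollobás and E. Győri, Pentagons vs. triangles, *Discrete Math.* 308 (2008), 4332–4336.
6. J. A. Bondy and V. Chvátal, A method in graph theory, *Discrete Math.* 15 (1976), 111–135.
7. D. Conlon, E. Mulrenin and C. Pohoata, Two counterexamples to a conjecture about even cycles, arXiv:2603.24515.
8. Z. Füredi and L. Özkahya, On 3-uniform hypergraphs without a cycle of a given length, *Discrete Appl. Math.* 216 (2017), 582–588.
9. H. Gebauer, A strategy for Maker in the clique game which helps to tackle some open problems by Beck, arXiv:0909.4362.
10. L. Gishboliner and A. Shapira, A generalized Turán problem and its applications, *Int. Math. Res. Not.* 2020, 3417–3452.
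11. E. Győri and H. Li, The maximum number of triangles in $C_{2k+1}$-free graphs, *Combin. Probab. Comput.* 21 (2012), 187–191.
12. G. N. Kopylov, Maximal paths and cycles in a graph, *Dokl. Akad. Nauk SSSR* 234 (1977), 19–21.
13. B. Patkós, M. Stojaković and M. Vizer, The Constructor–Blocker game, *Appl. Anal. Discrete Math.* 18 (2024); arXiv:2203.14707.
14. S. Spiro and J. Verstraëte, Counting hypergraphs with large girth, arXiv:2010.01481.
15. L. Wang and Z. Yan, Constructor–Blocker games forbidding even cycles, arXiv:2606.15063.
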